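\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[capitalise]{cleveref}
\usepackage{thmtools}
\declaretheorem[parent=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{conjecture}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\maxwell}{\mathsf{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\rig}{rig}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

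\title{A sharp minimum degree condition for rigidity in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph on $n>d$ vertices can be generically rigid in $\R^d$ only if it is $d$-connected and has at least $dn-\binom{d+1}{2}$ edges.
We prove that this edge count is sufficient for rigidity whenever the minimum degree is at least $(n+d)/2-1$, which is the threshold that forces $d$-connectivity.
This proves a conjecture of Krivelevich, Lew and Michaeli for all $n$ and $d$.
We also prove the corresponding sharp result for global rigidity.
As a consequence, a graph whose complement has maximum degree $\Delta\geq1$ and more than $\binom{2\Delta-1}{2}$ edges is rigid in the largest dimension that its edge count permits.
This extends a theorem of Haslegrave, Michaeli and Nixon from $\Delta\leq 2$ to every $\Delta$, with no excluded components.
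\end{abstract}

\section{Introduction}

A \defn{framework} in $\R^d$ consists of a finite simple graph $G$ and a map $p\colon V(G)\to\R^d$.
It is \defn{rigid} if every continuous motion of the points that keeps the edge lengths fixed keeps all pairwise distances fixed.
It is \defn{globally rigid} if every realisation of $G$ in $\R^d$ with the same edge lengths is congruent to $p$.
When $p$ is \defn{generic}, meaning that its coordinates are algebraically independent over $\mathbb Q$, both properties depend only on $G$ and $d$ \cite{AR78,Con05,GHT10}.
We then call $G$ \defn{$d$-rigid} or \defn{globally $d$-rigid}, respectively.
No combinatorial characterisation of either property is known for $d\geq3$, so it is natural to look for sufficient conditions.

A $d$-rigid graph on $n>d$ vertices is $d$-connected, and it satisfies \defn{Maxwell's count}
\begin{equation}\label{eq:maxwell}
  |E(G)|\geq dn-\binom{d+1}{2}.
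\end{equation}
Krivelevich, Lew and Michaeli \cite{KLM26} conjectured that a minimum degree large enough to force both of these conditions also forces rigidity.

\begin{conjecture}[Krivelevich, Lew and Michaeli]\label{con:KLM}
  For $n>d\geq1$, every $n$-vertex graph of minimum degree at least
  \[
    \max\left\{\frac{n+d}{2}-1,\;2d-\frac{d(d+1)}{n}\right\}
  \]
  is $d$-rigid.
\end{conjecture}

They proved this for $d=O(\sqrt n)$.
Jord\'an, Liu and Vill\'anyi \cite{JLV25} proved it for $d\leq n/29$ and for $d\leq3$, and showed that minimum degree $n/2+d-1$ is always enough.
The second term of the maximum takes over when $d$ is about $n/2$, beyond the reach of these general bounds.

Haslegrave, Michaeli and Nixon \cite{HMN26} studied the opposite end of the range.
In their notation, the \defn{rigidity dimension} $\rig(G)$ is the largest $d\in\{0,\dots,n-1\}$ for which $G$ is $d$-rigid, where every graph counts as $0$-rigid.
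The \defn{Maxwell dimension} $\maxwell(G)$ is the largest such $d$ satisfying \eqref{eq:maxwell}, and $G$ is \defn{Maxwell-sharp} if the two numbers agree.
Their main result \cite[Theorem~1.4]{HMN26} is that $G$ is Maxwell-sharp if its complement $\overline G$ has maximum degree at most two and has no component isomorphic to $C_3$ or $C_4$.

We prove \cref{con:KLM} in full, and in a stronger form: the second degree condition can be replaced by Maxwell's count itself.
Write $r_d(G)$ for the rank of the rigidity matrix of a generic framework of $G$ in $\R^d$.

\begin{theorem}\label{thm:main}
  Let $n>d\geq1$, and let $G$ be an $n$-vertex graph with $\delta(G)\geq(n+d)/2-1$. Then
  \[
    r_d(G)=\min\left\{|E(G)|,\;dn-\binom{d+1}{2}\right\}.
  \]
  In particular, $G$ is $d$-rigid if and only if $|E(G)|\geq dn-\binom{d+1}{2}$.
\end{theorem}

\Cref{con:KLM} follows, because $\delta(G)\geq2d-d(d+1)/n$ implies \eqref{eq:maxwell}.
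The same argument settles the corresponding question for global rigidity.

\begin{theorem}\label{thm:global}
  Let $d\geq1$ and $n\geq d+2$, and let $G$ be an $n$-vertex graph with $\delta(G)\geq(n+d-1)/2$.
  Then $G$ is globally $d$-rigid if and only if $|E(G)|>dn-\binom{d+1}{2}$.
\end{theorem}

The degree conditions in both theorems are best possible for all $n\geq d+4$.
In terms of the complement, we obtain the following extension of the theorem of Haslegrave, Michaeli and Nixon.

\begin{corollary}\label{cor:sharp}
  Let $G$ be an $n$-vertex graph whose complement has $m$ edges and maximum degree $\Delta\geq1$. Then
  \[
    \rig(G)\geq\min\{\maxwell(G),\,n-2\Delta\}.
  \]
  Moreover, $G$ is Maxwell-sharp if $m>\binom{2\Delta-1}{2}$ or if $\Delta\leq2$.
\end{corollary}

Thus the components $C_3$ and $C_4$ need not be excluded, and for every $\Delta\geq3$ the threshold $\binom{2\Delta-1}{2}$ turns out to be exact.
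We record three special cases.

\begin{corollary}\label{cor:special}
  The following statements hold.
  \begin{enumerate}[(i)]
    \item Every $n$-vertex regular graph of degree at least $(3n-9)/4$ is Maxwell-sharp.
    \item If $F$ has $n$ vertices and $\Delta(F)\leq D$, then $\rig(\overline F)\geq n-\max\{\sqrt{nD}+2,\,2D\}$.
    \item For fixed $p\in(3/4,1)$, the random graph $G(n,p)$ is Maxwell-sharp with probability tending to one.
  \end{enumerate}
\end{corollary}

Part (i) contains \cite[Conjecture~1.3]{HMN26}, which asks for degree at least $(3n-6)/4$, and it fails with $(3n-10)/4$ in place of $(3n-9)/4$.
Part (ii) gives $\rig(\overline F)=(1-o(1))n$ whenever $D=o(n)$, which is \cite[Conjecture~1.7]{HMN26}.
The bound in \cite[Corollary~1.6]{HMN26} was $n/2+n/(D+1)-O(\sqrt n+D^2)$, for $2\leq D=o(\sqrt n)$.
Part (iii) is an exact form, for these values of $p$, of a conjecture from \cite{KLM25} that $\rig(G(n,p))=(1-o(1))(1-\sqrt{1-p})n$ when $p=\omega(\log n/n)$.
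Peled and Peleg \cite{PP24} proved that conjecture for $p=o(n^{-1/2})$.

Our proofs use no inductive constructions.
We start from the duality between rigidity matroids and symmetric tensor matroids, due to Brakensiek, Dhar, Gao, Gopi and Larson \cite{BDGGL24} and developed by Jackson and Tanigawa \cite{JT25}.
It turns \cref{thm:main} into a statement about products of generic vectors along the edges of $\overline G$.
If these products do not span, then some quadratic form annihilates them, and we differentiate this relation twice as the vectors move.
Differentiating a generic stress is an idea familiar from work on global rigidity \cite{Con05,GHT10}.
We then pass to leading terms, as in Gr\"obner degenerations, and obtain a vertex-weighted subgraph of $\overline G$.
A convexity estimate for its weights finishes the proof.

\medskip

\Cref{sec:prelim} contains the background and the passage to the complement.
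\Cref{sec:proof} contains the proofs of \cref{thm:main,thm:global}.
In \cref{sec:applications} we deduce the corollaries and give the examples that show sharpness.

\section{Rigidity preliminaries}\label{sec:prelim}

We take the vertex set of an $n$-vertex graph to be $[n]=\{1,\dots,n\}$.
All matrices are real, and spaces of matrices carry the inner product $\langle A,B\rangle=\tr(A^\T B)$.
We write $\Sym_t$ for the space of symmetric $t\times t$ matrices.
The $v$th row of a matrix $X$, $Y$ or $Z$, regarded as a column vector, is denoted by $x_v$, $y_v$ or $z_v$.

\subsection{Stress matrices}

The \defn{rigidity matrix} $R(G,p)$ is the Jacobian at $p$ of the map that sends a realisation to the vector $\bigl(\frac12\|p(u)-p(w)\|^2\bigr)_{uw\in E(G)}$.
Its largest possible rank is $r_d(G)$, and this is attained by every generic $p$.
For $n>d$ we have $r_d(G)\leq dn-\binom{d+1}{2}$, with equality if and only if $G$ is $d$-rigid \cite{AR78}.

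A \defn{stress matrix} of $(G,p)$ is a matrix $\Omega\in\Sym_n$ such that $\Omega_{uw}=0$ for distinct non-adjacent $u$ and $w$, and
\[
  \sum_w\Omega_{uw}=0\quad\text{and}\quad\sum_w\Omega_{uw}\,p(w)=0\qquad\text{for every vertex }u.
\]
Reading off the entries on $E(G)$ identifies the stress matrices with the linear dependencies among the rows of $R(G,p)$.
They therefore form a space of dimension $|E(G)|-\rank R(G,p)$.
The next two results are needed only for global rigidity.

\begin{theorem}[\cite{Hen92}]\label{thm:hendrickson}
  If $G$ is globally $d$-rigid and has at least $d+2$ vertices, then $G$ is $(d+1)$-connected and $G-e$ is $d$-rigid for every edge $e$.
\end{theorem}

\begin{theorem}[\cite{Con05,CW10}]\label{thm:connelly}
  Let $(G,p)$ be a framework in $\R^d$, not necessarily generic, on $n\geq d+2$ vertices.
  If $\rank R(G,p)=dn-\binom{d+1}{2}$ and $(G,p)$ has a stress matrix of rank $n-d-1$, then $G$ is globally $d$-rigid.
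\end{theorem}

\subsection{Passing to the complement}

Let $F$ be a graph on $[n]$, and let $1\leq t<n$.
Write $\cA(F)$ for the space of matrices $A\in\Sym_n$ with $A_{uw}=0$ unless $uw\in E(F)$.
These matrices have zero diagonal, and $\dim\cA(F)=|E(F)|$.
For $Z\in\R^{n\times t}$ define
\[
  \phi_Z\colon\cA(F)\to\Sym_t,\qquad
  \phi_Z(A)=Z^\T AZ=\sum_{uw\in E(F)}A_{uw}\bigl(z_uz_w^\T+z_wz_u^\T\bigr).
\]
The orthogonal complement of the image of $\phi_Z$ is
\[
  \cQ(F,Z)=\{Q\in\Sym_t: z_u^\T Qz_w=0\text{ for all }uw\in E(F)\}.
\]
Put $s_t(F)=\max_Z\rank\phi_Z$, which is the rank of the symmetric tensor matroid of $F$.
We say that $Z$ is in \defn{general position} if any $t$ of its rows are linearly independent.
The matrices in general position with $\rank\phi_Z=s_t(F)$ form a dense open subset of $\R^{n\times t}$.

Part (i) of the next lemma is the duality theorem of \cite{BDGGL24}.
We include the short proof by Gale duality, since it also gives part (ii).

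\begin{lemma}\label{lem:duality}
  Let $G$ be a graph on $n\geq d+2$ vertices, and put $F=\overline G$ and $t=n-d-1$.
  \begin{enumerate}[(i)]
    \item We have $r_d(G)=dn-\binom{d+1}{2}-|E(F)|+s_t(F)$.
    \item Suppose that, for some $Z\in\R^{n\times t}$ in general position, $\phi_Z$ is injective and $\cQ(F,Z)$ contains an invertible matrix. Then $G$ is globally $d$-rigid.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $p$ affinely span $\R^d$.
  Call $Z\in\R^{n\times t}$ a \defn{Gale matrix} of $p$ if its columns form a basis of the space of affine dependencies of $p$.
  A symmetric matrix has all its rows in this space if and only if it equals $ZQZ^\T$ for some $Q\in\Sym_t$, which is then unique and has the same rank.
  Hence the stress matrices of $(G,p)$ are exactly the matrices $ZQZ^\T$ with $Q\in\cQ(F,Z)$.
  Comparing dimensions gives $|E(G)|-\rank R(G,p)=\binom{t+1}{2}-\rank\phi_Z$.
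  Since
  \begin{equation}\label{eq:count}
    dn-\binom{d+1}{2}=\binom n2-\binom{t+1}{2},
  \end{equation}
  this can be written as
  \begin{equation}\label{eq:gale}
    \rank R(G,p)=dn-\binom{d+1}{2}-|E(F)|+\rank\phi_Z.
  \end{equation}

  Conversely, let $Z$ be any matrix in general position.
  Any $t+1$ of its rows have a dependency with no zero coefficient, and a suitable combination of these is a dependency of all $n$ rows with no zero coefficient.
  Scale the rows by these coefficients.
  This does not change $\cQ(F,Z)$ or $\rank\phi_Z$, and it makes every column sum to zero.
  The orthogonal complement of the column space now has a basis consisting of the all-ones vector and $d$ further vectors.
  Those $d$ vectors are the coordinates of a realisation with Gale matrix $Z$.

  Taking maxima in \eqref{eq:gale} therefore gives (i).
  Part (ii) follows from \eqref{eq:gale} and \cref{thm:connelly}.
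\end{proof}

The next lemma allows us to assume that $\cQ(F,Z)$ is a line.

\begin{lemma}\label{lem:padding}
  Suppose that $s_t(F)<\binom{t+1}{2}$.
  Then there is a graph $F^+$, obtained from $F$ by adding zero or more components isomorphic to $K_2$, such that
  \[
    s_t(F^+)=\binom{t+1}{2}-1\qquad\text{and}\qquad |E(F^+)|-s_t(F^+)=|E(F)|-s_t(F).
  \]
\end{lemma}

\begin{proof}
  Adding an edge raises $s_t$ by at most one.
  The matrices $xy^\T+yx^\T$ with $x,y\in\R^t$ span $\Sym_t$.
  So, while $s_t<\binom{t+1}{2}$, adding an edge on two new vertices raises $s_t$ by exactly one.
  Repeat this until $s_t=\binom{t+1}{2}-1$.
\end{proof}

\section{Complements of graphs of maximum degree $(t+1)/2$}\label{sec:proof}

With $t=n-d-1$, the degree condition in \cref{thm:main} says that the complement has maximum degree at most $(t+1)/2$.
We first prove a structural statement that needs no assumption on degrees.

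Fix $n>t\geq1$ and a graph $F$ on $[n]$ with $s_t(F)=\binom{t+1}{2}-1$.
Write
\[
  \cA=\cA(F)\qquad\text{and}\qquad\nu=|E(F)|-s_t(F).
\]
Consider the open set of matrices $Z$ in general position with $\rank\phi_Z=s_t(F)$.
On this set, $\phi_Z$ has a kernel of dimension $\nu$, and $\cQ(F,Z)$ is a line that varies smoothly with $Z$.
Let $r\geq1$ be the largest rank of a matrix on any of these lines, and put $k=t-r$.
Call a member $Z$ of this set \defn{typical} if $\cQ(F,Z)$ is spanned by a matrix of rank $r$.
Rank cannot drop under a small perturbation, so the typical matrices form a non-empty open set.

\begin{proposition}\label{prop:weights}
  There are a spanning subgraph $H$ of $F$ with exactly $\binom{k+1}{2}+\nu$ edges, and non-negative integers $\lambda_1,\dots,\lambda_n$, such that
  \begin{enumerate}[(i)]
    \item $\lambda_1+\dots+\lambda_n=rk$;
    \item $\lambda_u+\lambda_w\geq r$ for every $uw\in E(H)$; and
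    \item $\lambda_v+d_H(v)\leq d_F(v)$ for every vertex $v$.
  \end{enumerate}
\end{proposition}

\subsection{Moving the vectors}

Let $Z$ be typical, and let $Q$ span $\cQ(F,Z)$.
For invertible $B$, the matrix $ZB$ is typical and $\cQ(F,ZB)$ is spanned by $B^{-1}Q(B^{-1})^\T$.
By such a change of basis we can arrange that
\begin{equation}\label{eq:normal}
  Q=\begin{pmatrix}J&0\\0&0\end{pmatrix},\qquad Z=\begin{pmatrix}Y&Y'\end{pmatrix},
\end{equation}
where $J\in\Sym_r$ is invertible and $Y\in\R^{n\times r}$.
Blocks of $t\times t$ matrices will always refer to this splitting $t=r+k$.
The image of $\phi_Z$ is $Q^\perp$, so it contains every symmetric matrix whose upper-left block is zero.

Given any $\dot Z\in\R^{n\times t}$, the matrix $Z(\eps)=Z+\eps\dot Z$ is typical for small $\eps$.
Choose a smooth family $Q(\eps)$ spanning $\cQ(F,Z(\eps))$, with $Q(0)=Q$, and let $\dot Q$ be its derivative at $0$.
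Differentiating the identity $\langle Z(\eps)^\T AZ(\eps),Q(\eps)\rangle=0$ gives
\begin{equation}\label{eq:first}
  2\langle AZQ,\dot Z\rangle+\langle Z^\T AZ,\dot Q\rangle=0\qquad\text{for every }A\in\cA.
\end{equation}

\begin{lemma}\label{lem:first}
  Let $Z$ be typical, and let $Q$ span $\cQ(F,Z)$. Then the space
  \[
    \cS(Z)=\{A\in\cA:AZQ=0\}
  \]
  has dimension $\binom{k+1}{2}+\nu$.
\end{lemma}

\begin{proof}
  The change of basis above does not alter $\cS(Z)$, so we may assume \eqref{eq:normal}.
  We claim that $A\in\cS(Z)$ if and only if $Z^\T AZ$ vanishes outside its lower-right block.
  Symmetric matrices of this shape form a subspace of dimension $\binom{k+1}{2}$ in the image of $\phi_Z$, so the claim implies the lemma.

  If $A\in\cS(Z)$ then $AY=0$, and $Z^\T AZ$ has the required shape.
  Conversely, suppose that $Z^\T AZ$ has this shape, and let $\dot Z$ be arbitrary.
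  Since $Q(\eps)$ has rank $r$ and its upper-left block is invertible, its blocks satisfy
  \[
    Q_{22}(\eps)=Q_{21}(\eps)\,Q_{11}(\eps)^{-1}\,Q_{12}(\eps)=O(\eps^2).
  \]
  Thus the lower-right block of $\dot Q$ is zero, and the second term of \eqref{eq:first} vanishes.
  Hence $AZQ$ is orthogonal to every $\dot Z$, so $AZQ=0$.
\end{proof}

From now on, fix a typical $Z$ in the form \eqref{eq:normal}, and define
\begin{align*}
  \cS&=\cS(Z)=\{A\in\cA:AY=0\}, & \cT&=\{A\in\cA:Y^\T AY=0\},\\
  \cN&=\{AYJ:A\in\cT\}\subseteq\R^{n\times r}, & \cX&=\cN^\perp\subseteq\R^{n\times r}.
\end{align*}
The space $\cT$ is the preimage under $\phi_Z$ of the symmetric matrices with zero upper-left block.
All of these lie in the image, so $\dim\cT=rk+\binom{k+1}{2}+\nu$.
The map $A\mapsto AYJ$ from $\cT$ onto $\cN$ has kernel $\cS$.
By \cref{lem:first}, it follows that
\begin{equation}\label{eq:codim}
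  \dim\cN=rk\qquad\text{and}\qquad\dim\cX=nr-rk.
\end{equation}

\Cref{lem:first} holds at every typical matrix, so we can differentiate once more.

\begin{lemma}\label{lem:second}
  For all $A\in\cS$ and all $X,X'\in\cX$, we have
  \begin{equation}\label{eq:isotropic}
    \sum_{a,b\in[n]}A_{ab}\,x_a^\T Jx'_b=0.
  \end{equation}
\end{lemma}

\begin{proof}
  Take $\dot Z=\begin{pmatrix}X&0\end{pmatrix}$.
  For every $A'\in\cT$, equation \eqref{eq:first} gives
  \[
    \langle Z^\T A'Z,\dot Q\rangle=-2\langle A'YJ,X\rangle=0,
  \]
  because $A'YJ\in\cN$.
  As $A'$ ranges over $\cT$, the matrix $Z^\T A'Z$ ranges over all symmetric matrices with zero upper-left block.
  Hence $\dot Q$ vanishes outside its upper-left block.
  Since $AY=0$, this implies $AZ\dot Q=0$.

  The space $\cS(Z(\eps))$ is the kernel of a linear map that depends smoothly on $\eps$, and by \cref{lem:first} its dimension is constant.
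  So there is a smooth family $A(\eps)\in\cS(Z(\eps))$ with $A(0)=A$.
  Let $\dot A\in\cA$ be its derivative at $0$.
  Differentiating $A(\eps)Z(\eps)Q(\eps)=0$ gives $\dot AZQ+A\dot ZQ=0$.
  As $J$ is invertible, this says that
  \[
    \dot AY=-AX.
  \]
  Consequently $Y^\T\dot AY=-(AY)^\T X=0$, so $\dot A\in\cT$ and $AXJ=-\dot AYJ\in\cN$.
  Therefore $\langle AXJ,X'\rangle=0$, which is \eqref{eq:isotropic}.
\end{proof}

\subsection{Leading terms}

We obtain the weights from an echelon form of $\cX$, and the subgraph from an echelon form of $\cS$.
The two are taken in opposite directions, so that only one term of \eqref{eq:isotropic} survives.

\begin{proof}[Proof of \cref{prop:weights}]
  For each vertex $v$, put
  \[
    U_v=\{x_v:X\in\cX\text{ and }x_1=\dots=x_{v-1}=0\}\subseteq\R^r
    \qquad\text{and}\qquad
    \lambda_v=r-\dim U_v.
  \]
  The spaces $U_v$ are the successive quotients of a filtration of $\cX$, so their dimensions sum to $\dim\cX$.
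  Thus (i) follows from \eqref{eq:codim}.

  Order the edges of $F$ by their larger end, breaking ties by their smaller end.
  The \defn{leading edge} of a non-zero $A\in\cS$ is the last edge on which $A$ is non-zero.
  Let $E(H)$ be the set of all leading edges of non-zero members of $\cS$.
  By Gaussian elimination, the entries on $E(H)$ form a system of linear coordinates on $\cS$.
  In particular, $|E(H)|=\dim\cS=\binom{k+1}{2}+\nu$.

  To prove (ii), let $uw$ be the leading edge of $A\in\cS$, where $u<w$.
  Let $X\in\cX$ vanish on the rows before $w$, and let $X'\in\cX$ vanish on the rows before $u$.
  A non-zero term of \eqref{eq:isotropic} must have $a\geq w$, $b\geq u$ and $A_{ab}\neq0$.
  Since $A$ has zero diagonal, $ab$ is then an edge of $F$ that comes no later than $uw$.
  This forces first $a=w$ and then $b=u$.
  Hence \eqref{eq:isotropic} reduces to $A_{wu}\,x_w^\T Jx'_u=0$.
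  So $U_w$ and $U_u$ are orthogonal with respect to the non-degenerate form $J$.
  It follows that $\dim U_u+\dim U_w\leq r$, which is (ii).

  To prove (iii), let $W$ be the span of the vectors $y_u$ with $u\in N_F(v)$, and put $\rho=\dim W$.
  The $v$th row of any matrix in $\cN$ lies in $JW$.
  So $\cX$ contains every matrix whose $v$th row lies in $(JW)^\perp$ and whose other rows are zero.
  Thus $U_v\supseteq(JW)^\perp$, and $\lambda_v\leq\rho$.
  On the other hand, the $v$th row of any $A\in\cS$ is a linear dependency among the vectors $y_u$ with $u\in N_F(v)$.
  These dependencies form a space of dimension $d_F(v)-\rho$.
  The entries of this row on the $d_H(v)$ edges of $H$ at $v$ can be prescribed arbitrarily, so $d_H(v)\leq d_F(v)-\rho$.
  Adding the two inequalities gives (iii).
\end{proof}

\subsection{Counting edges}

We now bring in the maximum degree.

\begin{lemma}\label{lem:count}
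  If $\Delta$ is a real number with $\Delta(F)\leq\Delta$, then
  \[
    2\nu\leq k(2\Delta-t-1).
  \]
\end{lemma}

\begin{proof}
  Take $H$ and $\lambda_1,\dots,\lambda_n$ from \cref{prop:weights}.
  If $H$ has no edges, then $k=\nu=0$ and the inequality holds.
  Otherwise, let $uw\in E(H)$.
  By (iii), we have $1\leq d_H(v)\leq\Delta-\lambda_v$ for $v\in\{u,w\}$.
  By (ii), it follows that $0<2\Delta-\lambda_u-\lambda_w\leq2\Delta-r$.
  The inequality $1/x+1/y\geq4/(x+y)$ for positive $x$ and $y$ now gives
  \[
    \frac{\lambda_u}{d_H(u)}+\frac{\lambda_w}{d_H(w)}
    \geq\frac{\Delta}{\Delta-\lambda_u}+\frac{\Delta}{\Delta-\lambda_w}-2
    \geq\frac{4\Delta}{2\Delta-r}-2
    =\frac{2r}{2\Delta-r}.
  \]
  Sum this over the edges of $H$.
  The left-hand side contributes $\lambda_v$ for each non-isolated vertex $v$ of $H$, so by (i) its total is at most $rk$.
  Dividing by $r\geq1$, we obtain
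  \[
    k(k+1)+2\nu=2|E(H)|\leq k(2\Delta-r)=k(2\Delta-t+k),
  \]
  as required.
\end{proof}

Both main theorems follow by applying \cref{lem:count} to the graph supplied by \cref{lem:padding}.

\begin{proof}[Proof of \cref{thm:main}]
  If $n=d+1$, then $G$ is complete and the result is immediate.
  Otherwise put $t=n-d-1\geq1$ and $F=\overline G$, so that $\Delta(F)\leq(t+1)/2$.
  We claim that
  \begin{equation}\label{eq:maxrank}
    s_t(F)=\min\left\{|E(F)|,\binom{t+1}{2}\right\}.
  \end{equation}
  The left-hand side is at most the right-hand side, so we may assume that $s_t(F)<\binom{t+1}{2}$.
  Let $F^+$ be given by \cref{lem:padding}.
  Since $(t+1)/2\geq1$, we still have $\Delta(F^+)\leq(t+1)/2$.
  \Cref{lem:count}, applied to $F^+$ with $\Delta=(t+1)/2$, gives $\nu=0$.
  Hence $s_t(F)=|E(F)|$, proving \eqref{eq:maxrank}.
  Substituting \eqref{eq:maxrank} into \cref{lem:duality}(i) and using \eqref{eq:count} gives the theorem.
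\end{proof}

\begin{proof}[Proof of \cref{thm:global}]
  The edge count is necessary by \cref{thm:hendrickson}.
  For sufficiency, put $t=n-d-1$ and $F=\overline G$.
  The hypotheses say that $\Delta(F)\leq t/2$ and $|E(F)|<\binom{t+1}{2}$.
  Let $F^+$ be given by \cref{lem:padding}.
  If $t=1$ then $F^+=F$, and otherwise $t/2\geq1$, so in both cases $\Delta(F^+)\leq t/2$.
  \Cref{lem:count}, applied to $F^+$ with $\Delta=t/2$, gives $2\nu\leq-k$.
  Hence $\nu=k=0$.

  Thus, for a typical $Z$, the map $\phi_Z$ is injective on $\cA(F^+)$ and $\cQ(F^+,Z)$ contains an invertible matrix.
  The rows of $Z$ indexed by $V(F)$ then satisfy the hypotheses of \cref{lem:duality}(ii), so $G$ is globally $d$-rigid.
\end{proof}

\section{Maxwell-sharp graphs}\label{sec:applications}

Let $G$ be an $n$-vertex graph whose complement has $m$ edges.
By \eqref{eq:count}, Maxwell's count in dimension $d<n$ is equivalent to $m\leq\binom{n-d}{2}$.
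So it holds exactly when $d\leq\maxwell(G)$, and
\begin{equation}\label{eq:q}
  \maxwell(G)=n-q,\qquad\text{where $q$ is the least positive integer with }m\leq\binom q2.
\end{equation}

\begin{proof}[Proof of \cref{cor:sharp}]
  Put $d=\min\{\maxwell(G),n-2\Delta\}$; we may assume that $d\geq1$ when proving the first assertion.
  Then $G$ satisfies \eqref{eq:maxwell}, and $\delta(G)=n-1-\Delta\geq(n+d)/2-1$.
  So $G$ is $d$-rigid by \cref{thm:main}.

  If $m>\binom{2\Delta-1}{2}$, then \eqref{eq:q} gives $\maxwell(G)\leq n-2\Delta$, and hence $G$ is Maxwell-sharp.
  For $\Delta\leq2$ this leaves only the case $\Delta=2$ and $m\in\{2,3\}$.
  Here $\maxwell(G)=n-3$, and we may assume that $n\geq4$.
  Deleting a vertex of degree $n-3$ from $G$ leaves $K_{n-1}$ with at most one edge missing.
  So $G$ arises from $K_{n-2}$ by twice adding a vertex of degree at least $n-3$.
  This operation preserves $(n-3)$-rigidity \cite{TW85}.
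\end{proof}

\begin{proof}[Proof of \cref{cor:special}]
  Complete graphs are Maxwell-sharp, so in each part we may assume that the complement has $m\geq1$ edges.
  Let $\Delta$ be its maximum degree.

  For (i), \cref{cor:sharp} lets us assume that $\Delta\geq3$.
  The degree condition says that $n\geq4\Delta-5$.
  Hence
  \[
    m=\frac{n\Delta}{2}\geq2\Delta^2-\frac{5\Delta}{2}>2\Delta^2-3\Delta+1=\binom{2\Delta-1}{2},
  \]
  and \cref{cor:sharp} applies.

  For (ii), the integer $q\geq2$ in \eqref{eq:q} satisfies $(q-2)^2\leq2\binom{q-1}{2}<2m\leq nD$.
  Thus $\maxwell(\overline F)\geq n-\sqrt{nD}-2$, and the bound follows from \cref{cor:sharp}.

  For (iii), Chernoff's inequality shows that, with probability tending to one,
  \[
    \Delta=(1+o(1))(1-p)n\qquad\text{and}\qquad m=(1+o(1))(1-p)n^2/2.
  \]
  Since $1-p<1/4$, we have $m>2\Delta^2$ for large $n$, and \cref{cor:sharp} applies again.
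\end{proof}

We next show that the bounds are sharp.
All the examples use the same fact: if $K_{a,b}$ is a component of $\overline G$, then deleting the other $n-a-b$ vertices disconnects $G$.

First let $t=n-d-1\geq3$, and let $\overline G$ consist of $K_{a,b}$ and isolated vertices, where $|a-b|\leq1$.
If $a+b=t+2$, then $\delta(G)$ is one less than the smallest integer allowed in \cref{thm:main}.
Since $ab\leq\binom{t+1}{2}$, the graph $G$ satisfies \eqref{eq:maxwell}, but it is not $d$-connected and so not $d$-rigid.
If $a+b=t+1$, then $\delta(G)$ is one less than the smallest integer allowed in \cref{thm:global}.
Now $ab<\binom{t+1}{2}$, so \eqref{eq:maxwell} holds strictly, but $G$ is not $(d+1)$-connected and so not globally $d$-rigid.

Next suppose that $\overline G$ has a component $K_{\Delta,\Delta}$ and at most $\binom{2\Delta-1}{2}$ edges.
Then $\rig(G)\leq n-2\Delta<\maxwell(G)$.
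For $\Delta\geq3$, we can take the other components to be copies of $K_2$ and reach exactly $\binom{2\Delta-1}{2}$ edges.
So the threshold in \cref{cor:sharp} is exact.
For $\Delta\geq7$, we can instead take the rest of $\overline G$ to be $\Delta$-regular on $2\Delta-6$ vertices.
Then $\overline G$ has $\binom{2\Delta-1}{2}-1$ edges and $G$ is regular of degree $(3n-10)/4$.
So \cref{cor:special}(i) is also sharp.

Finally, \cref{thm:main} becomes false if its hypothesis is weakened to $d_G(u)+d_G(w)\geq n+d-2$ for all non-adjacent $u$ and $w$.
For $d\geq4$, let $G$ be the complement of two disjoint copies of $K_{1,d-1}$, so that $n=2d$.
This graph satisfies the degree-sum condition and \eqref{eq:maxwell}.
However, the two centres meet only $2d-1$ edges of $G$, so
\[
  r_d(G)\leq d(n-2)-\binom{d+1}{2}+2d-1<dn-\binom{d+1}{2}.
\]
Jord\'an, Liu and Vill\'anyi \cite{JLV25} conjecture that the degree-sum condition does imply $d$-rigidity when $n>2d+2$.
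We do not settle that conjecture here.
\Cref{prop:weights} applies to it, but \cref{lem:count} needs a bound on each degree separately.

\end{document}
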